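\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title[Aperiodicity near the critical exponent]{Aperiodic Sequences and Geodesics near the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed negatively curved manifold of entropy $h$ carries, for each $\delta<1$, a geodesic whose segments of large length $l$ never recur before time $e^{\delta hl}$. This removes the assumption on the injectivity radius from a theorem of Schroeder and Weil, as they conjectured. We also determine what happens as $\delta\to1$, both for geodesics and for sequences. The least length from which the bound can hold is asymptotic to $\frac{2}{(1-\delta)h}\ln\frac1{1-\delta}$, and the best constant in a bound valid for all lengths has order $(1-\delta)^2$.
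\end{abstract}

\maketitle

\section{Main Results.}

Let $\mathcal A$ be an alphabet with $k\ge2$ letters and let $h=\ln k$. Following Schroeder and Weil \cite{SW}, the \emph{recurrence time} $R_w(l)$ of a word $w\in\mathcal A^{\Z}$ at length $l\in\N_0$ is the least $s\geq1$ such that
\[
 w_i\ldots w_{i+l}=w_{i+s}\ldots w_{i+s+l}\quad\text{for some } i\in\Z .
\]
For each $0<\delta<1$ some word satisfies $R_w(l)\ge e^{\delta hl}$ for all large $l$; see \cite{Beck} for $k=2$ and \cite[Theorem 1.1]{SW} in general. We measure the cost of bringing $\delta$ close to $1$ by the \emph{minimal length}
\[
 l_*(\delta)=\inf\{l_0\ge0:\text{ some } w \text{ satisfies } R_w(l)\ge e^{\delta hl}\text{ for all } l\ge l_0\}
\]
and by the \emph{Hurwitz constant}
\[
 A(\delta)=\sup_w\ \inf_{l\geq 0}\ R_w(l)\,e^{-\delta hl}.
\]

\begin{theorem}\label{T1}
There is a constant $C=C(k)$ such that, whenever $\e=1-\delta>0$ is sufficiently small,
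\begin{equation}\label{length}
 2\ln\frac1\e-C\ \le\ \e h\, l_*(\delta)\ \le\ 2\ln\frac1\e+\ln\ln\frac1\e+C
\end{equation}
and
\begin{equation}\label{hurwitz}
 C^{-1}\e^2\ \le\ A(\delta)\ \le\ C\e^2 .
\end{equation}
\end{theorem}

Next, let $M$ be a closed connected Riemannian manifold of dimension at least $2$ with negative, possibly variable, sectional curvature. Write $d$ for its distance, $i_M$ for its injectivity radius and $h$ for the topological entropy of its geodesic flow. Fix any $0<\e_0<i_M$. All geodesics have unit speed. For a geodesic $\gamma:\R\to M$ and $l\ge0$, let $R_\gamma(l)$ be the infimum of the shifts $s>\e_0$ such that, for some $t_0\in\R$,
\[
 d(\gamma(t_0+t),\gamma(t_0+s+t))<\e_0\quad\text{for all } 0\le t\le l .
\]
The choice $\e_0=i_M/2$ gives the recurrence time of \cite{SW}.

\begin{theorem}\label{T2}
If $\varphi:[0,\infty)\to[0,\infty)$ is non-decreasing and $\limsup_{l\to\infty}\frac1l\ln\varphi(l)<h$, then some geodesic $\gamma$ in $M$ satisfies $R_\gamma(l)\ge\varphi(l)$ for all large $l$. There is no such geodesic for $\varphi(l)=ae^{hl}$ with $a>0$.
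\end{theorem}

Define $l_*(\delta)$ and $A(\delta)$ for $M$ as above, with geodesics in place of words.

\begin{theorem}\label{T3}
The estimates \eqref{length} and \eqref{hurwitz} hold for $M$, with $C=C(M,\e_0)$, whenever $\e=1-\delta>0$ is sufficiently small. In particular,
\[
 l_*(\delta)=\frac{2+o(1)}{(1-\delta)h}\,\ln\frac1{1-\delta}\qquad\text{as }\delta\to1 .
\]
\end{theorem}

\begin{remark}
In constant curvature $-1$, where $h=\dim M-1$, the first part of Theorem \ref{T2} was proved in \cite[Theorem 1.2]{SW} under the assumption $i_M>2\ln2$. Schroeder and Weil conjecture, there and again in \cite{SW2}, that no assumption on $i_M$ is needed. They also mention a version for variable curvature, without giving an exponent or a proof.

For words, the upper bound in \eqref{length} and the lower bound in \eqref{hurwitz} come from optimizing a criterion of \cite{SW}. The opposite bounds restrict \emph{every} word and \emph{every} geodesic, and we know of no earlier version of them, even for two letters. We do not decide whether the term $\ln\ln\frac1\e$ in \eqref{length} can be dropped.
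\end{remark}

\emph{Organization of the paper.} Section 2 states a general theorem on the entropy lost by an aperiodic word, and reduces \eqref{length} and \eqref{hurwitz} to two properties. These are verified for sequences in Section 3 and for geodesics in Section 4. The two longer proofs are given in Section 5.

\section{Aperiodic Words and Loss of Entropy.}

Let $X$ be a two-sided topological Markov chain over a finite alphabet, with shift $T$. A finite word $u$ is \emph{admissible} if it occurs in an element of $X$. We write $|u|$ for its number of letters and $[u]=\{x\in X:x_0\ldots x_{|u|-1}=u\}$ for its cylinder. Let $\mu$ be a $T$-invariant probability measure on $X$. The \emph{weight} of $u$ is
\[
 \wt u=-\ln\mu[u].
\]
It cannot decrease when a letter is attached at either end of $u$.

\begin{definition}
Let $B\ge1$. The measure $\mu$ is \emph{$B$-regular} if, among admissible words, attaching one letter increases the weight by at most $B$, and
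\begin{equation}\label{regular}
 \big|\wt{uv}-\wt u-\wt v\big|\le B,\qquad |u|/B-B\le\wt u\le B|u| .
\end{equation}
\end{definition}

For $w\in X$, let $\rho_w(u)$ be the least distance between the starting points of two different occurrences of $u$ in $w$; it is $\infty$ if $u$ occurs at most once. Note that $\rho_x\geq\rho_w$ for every $x$ in the orbit closure of $w$. For a probability measure $\nu$ on $X$ consider the relative entropy
\[
 H_N(\nu)=\sum_{|u|=N}\nu[u]\ln\frac{\nu[u]}{\mu[u]} .
\]
All our non-existence results come from the next theorem, whose proof is in Section \ref{proofgap}.

\begin{theorem}\label{gap}
Let $\mu$ be $B$-regular. There are $K,c,L_0>0$, depending only on $B$, with the following property. Let $L\ge L_0$ and $0\le b\le L^2$ be integers, and let $w\in X$ satisfy
\begin{equation}\label{hyp}
 \rho_w(u)>KL^{-2}e^{\wt u}\quad\text{for all admissible $u$ with } b\le\wt u\le b+6L .
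\end{equation}
Then every invariant probability measure $\nu$ on the orbit closure of $w$ satisfies
\[
 \liminf_{N\to\infty}\frac{H_N(\nu)}N\ge\frac cL .
\]
\end{theorem}

\begin{corollary}\label{obstruction}
Let $\mu$ be $B$-regular, let $\e>0$ be small in terms of $B$, and let $0\le b\le\e^{-3/2}$ and $a>0$. Suppose that some $w\in X$ satisfies $\rho_w(u)\ge ae^{(1-\e)\wt u}$ for all admissible $u$ with $\wt u\ge b$. Then $a\le C\e^2e^{\e b}$, where $C=C(B)$.
\end{corollary}

\begin{proof}
Take an invariant probability measure $\nu$ on the orbit closure of $w$. On this closure the sets $T^{-i}[u]$, $0\le i<\rho_w(u)$, are disjoint, so $\nu[u]\le1/\rho_w(u)$. By \eqref{regular} it follows that $H_N(\nu)\le\e BN-\ln a$ for large $N$.

Put $L=\lfloor c/(2B\e)\rfloor$. For small $\e$ we have $L\ge L_0$ and $\lceil b\rceil\le L^2$. As $c/L>\e B$, condition \eqref{hyp} must fail for $L$ and $\lceil b\rceil$. Thus $ae^{(1-\e)\wt u}\le KL^{-2}e^{\wt u}$ for some $u$ with $\wt u\le b+1+6L$, which gives $a\le KL^{-2}e^{\e(b+1+6L)}\le C\e^2e^{\e b}$.
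\end{proof}

We now treat both settings of Section 1 at once, writing $z$ for a word or a geodesic. Consider the following properties.

\begin{itemize}
\item[(E)] There is $c_0>0$ such that, if $\varphi\geq 0$ is non-decreasing and unbounded and
\begin{equation}\label{sum}
 \sum_{j=0}^\infty\varphi(j)e^{-(h-\xi)j}\le c_0\,\xi
\end{equation}
for some $0<\xi\le\min\{1,h/2\}$, then some $z$ satisfies $R_z(l)\ge\varphi(l)$ for all $l$.
\item[(S)] There are a chain $X$ with a $B$-regular measure and a constant $C_1\ge1$ such that each $z$ has an associated $w\in X$ with this property: for every admissible $u$ with $\wt u\ge C_1$ there is a length $l\ge(\wt u-C_1)/h$ with $R_z(l)\le C_1\rho_w(u)$.
\end{itemize}

\begin{proposition}\label{reduction}
Properties {\rm(E)} and {\rm(S)} imply \eqref{length} and \eqref{hurwitz} for small $\e$.
\end{proposition}

\begin{proof}
Let $\varphi(l)=ae^{\delta hl}$ for $l\ge l_0$ and $\varphi(l)=0$ for $l<l_0$. If $0<\xi\le\e h/2\le1$, the sum in \eqref{sum} is at most
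\[
 \frac{4a}{\e h}\,e^{-(\e h-\xi)l_0}.
\]
Taking $l_0=0$ and $\xi=\e h/2$, we obtain $A(\delta)\ge c_0(\e h)^2/8$ from (E). Next fix $a>0$, put $\Lambda=\ln(1/\e)$, and take
\[
 \xi=\e h/\Lambda,\qquad \e h\,l_0=2\Lambda+\ln\Lambda+C_2,
\]
where the constant $C_2$ satisfies $4ae^{3-C_2}\le c_0h^2$. For small $\e$ we have $\xi l_0\le3$, so the sum is at most $4ae^{3-C_2}h^{-2}\xi\le c_0\xi$ and (E) applies. The case $a=1$ is the upper bound in \eqref{length}.

Conversely, let $R_z(l)\ge ae^{\delta hl}$ for all $l\ge l_0$, and put $b=hl_0+C_1$. By (S), we have $\rho_w(u)\ge aC_1^{-1}e^{-C_1}e^{\delta\wt u}$ whenever $\wt u\ge b$. If $b\le\e^{-3/2}$, Corollary \ref{obstruction} gives
\[
 a\le C\e^2e^{\e hl_0}.
\]
For $l_0=0$ this is the upper bound in \eqref{hurwitz}, and for $a=1$ it is the lower bound in \eqref{length}. The latter also holds if $b>\e^{-3/2}$, since then $\e hl_0\ge\e^{-1/2}-C_1$.
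\end{proof}

\begin{remark}
Lind \cite{Lind} determined the order of the entropy lost when one long word is forbidden. For large families of forbidden words, counting arguments bound the loss from above; see \cite{Pavlov,Rosenfeld}. Theorem \ref{gap} is a bound from below. Its point is that the restrictions belonging to different lengths cannot be made to overlap much.
\end{remark}

\section{Sequences.}

Here $X=\mathcal A^\Z$ and $\mu$ is the uniform Bernoulli measure. Then $\wt u=h|u|$, so $\mu$ is $B$-regular for some $B=B(k)$. We quote the existence criterion for words.

\begin{theorem}[{\cite[Section 3]{SW}}]\label{SWcrit}
Let $\varphi:\N_0\to[0,\infty)$ be non-decreasing and unbounded. If some $\lambda\in(1,k)$ satisfies
\[
 \lfloor\varphi(0)\rfloor+\sum_{l=1}^\infty\frac{\lfloor\varphi(l)\rfloor-\lfloor\varphi(l-1)\rfloor}{\lambda^l}\le k-\lambda,
\]
then some $w\in\mathcal A^\Z$ has $R_w(l)>\varphi(l)$ for all $l\in\N_0$.
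\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<\xi\le\min\{1,h/2\}$ and $\lambda=ke^{-\xi}$. The left side in Theorem \ref{SWcrit} is at most the sum in \eqref{sum}, and $k-\lambda\ge k\xi/2\ge\xi$. Hence (E) holds with $c_0=1$. Property (S) holds with $w=z$, $l=|u|-1$ and $C_1=\max\{1,h\}$. Now apply Proposition \ref{reduction}.
\end{proof}

\begin{remark}
Using the local lemma, Beck \cite{Beck} found for each small $\beta>0$ a number $N(\beta)$ and a binary sequence in which equal blocks of $n>N(\beta)$ letters are more than $(2-\beta)^n$ apart. Versions for games and for computable sequences are in \cite{Pegden,Mourad}. Put $2^\delta=2-\beta$. Beck's condition lies between $R_w(l)\ge2^{\delta l}$ and $R_w(l)\ge2\cdot2^{\delta l}$, where $l=n-1$. So the proof of Proposition \ref{reduction}, with $a=1$ and $a=2$, shows that the least possible value is
\[
 N(\beta)=(4+o(1))\,\beta^{-1}\ln(1/\beta).
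\]
By compactness it makes no difference here whether sequences are one-sided or two-sided.
\end{remark}

\section{Geodesic flow on negatively curved manifolds}

Write $M=\Gamma\backslash\tilde M$, where $\tilde M$ is the universal cover, and let $\phi^t$ be the geodesic flow on the unit tangent bundle $SM$. Distinct points of a $\Gamma$-orbit are at least $2i_M$ apart. Hence two geodesics which are $\e_0$-close in $M$ during a time interval have lifts which are $\e_0$-close during the whole interval.

We use the standard coding of the transitive Anosov flow $\phi^t$; see \cite{Bowen,Ratner,BR,PP}. There are a topological Markov chain $X$ and H\"older maps $r:X\to(0,\infty)$ and $\pi:X\to SM$ such that $\pi(Tx)=\phi^{r(x)}\pi(x)$ and $\pi(X)$ meets every orbit. Put $t_p(x)=\sum_{i=0}^{p-1}r(T^ix)$. The equilibrium state $\mu$ of $-hr$ has the Gibbs property
\begin{equation}\label{gibbs}
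 \big|\wt u-h\,t_{|u|}(x)\big|\le C_0\qquad\text{for all } x\in[u].
\end{equation}
Moreover, $(x,t)\mapsto\phi^t\pi(x)$ sends the normalized measure $\mu\otimes dt$ on $\{0\le t<r(x)\}$ to the measure of maximal entropy $m_{\max}$. By \eqref{gibbs}, $\mu$ is $B$-regular for some $B$. Let $r_-$ and $r_+$ be the minimum and maximum of $r$, and let $\gamma_x$ be the geodesic with initial vector $\pi(x)$.

\begin{lemma}\label{coding}
$(1)$ For each $\e'>0$ there is $q\in\N$ such that, if $p\geq0$ and $x_i=y_i$ for $-q\le i<p+q$, then $d(\gamma_x(t),\gamma_y(t))<\e'$ for $0\le t\le t_p(x)$.

$(2)$ There is $D$ such that, if $x,y\in[u]$, then each lift of $\gamma_x$ stays within distance $D$ of some lift of $\gamma_y$ during $[0,t_{|u|}(x)]$.

$(3)$ For each $D'$ there is $C$ such that, for every geodesic $\beta$ in $\tilde M$ and every $l\ge0$,
\[
 \mu\{x:\text{a lift of $\gamma_x$ is within $D'$ of $\beta$ at the times $0$ and $l$}\}\le Ce^{-hl}.
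\]
\end{lemma}

\begin{proof}
(1) For $0\le i\le p$, the points $T^ix$ and $T^iy$ agree at all coordinates of modulus less than $q+\min\{i,p-i\}$. By H\"older continuity, both $|t_i(x)-t_i(y)|$ and the distance from $\pi(T^ix)$ to $\pi(T^iy)$ are exponentially small in $q$, uniformly in $i$ and $p$. The claim follows from the uniform continuity of the flow over bounded times.

(2) If $|u|\ge2q$, apply (1) with $\e'=\e_0$ and $p=|u|-2q$ to $T^qx$ and $T^qy$, and lift. The two omitted time intervals and the offset $|t_q(x)-t_q(y)|$ are bounded by $qr_+$. If $|u|<2q$, choose lifts which start at distance at most $\operatorname{diam}M$.

(3) We use the Patterson--Sullivan description of $m_{\max}$; see \cite{Kai,PPS}. For every $o\in\tilde M$, its lift is a fixed multiple of $e^{2h(\zeta_-|\zeta_+)_o}\,d\sigma_o(\zeta_-)\,d\sigma_o(\zeta_+)\,dt$, where $\zeta_\pm$ are the endpoints of a geodesic and $(\cdot|\cdot)_o$ is the Gromov product. The measures $\sigma_o$ have uniformly bounded mass. By the shadow lemma, the shadow from $o$ of a ball $B(o',R)$ has $\sigma_o$-measure at most $C(R)e^{-hd(o,o')}$.

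Take $o=\beta(0)$ and $D''=D'+r_-$. A geodesic within $D''$ of $\beta$ at the times $0$ and $l$ has $(\zeta_-|\zeta_+)_o\le D''$. By convexity, $\zeta_+$ lies in the shadow of the closed ball $B(\beta(l),2D'')$. Given $\zeta_\pm$, the time parameter lies in an interval of length $2D''$. So the initial vectors of these geodesics project to a set of $m_{\max}$-measure $O(e^{-hl})$. That set contains $\phi^t\pi(x)$ for every $x$ in question and all $0\le t<r_-$, which proves (3).
\end{proof}

The geodesic counterpart of Theorem \ref{SWcrit} is proved in Section \ref{proofexist}. It covers all lengths and all shifts.

\begin{theorem}\label{exist}
There is $c_0=c_0(M,\e_0)>0$ with the following property. If a non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$ satisfies \eqref{sum} for some $0<\xi\le1$, then some geodesic $\gamma$ in $M$ has $R_\gamma(l)\ge\varphi(l)$ for all $l\ge0$.
\end{theorem}

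\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{exist} gives (E), so by Proposition \ref{reduction} it suffices to check (S). After a translation of time, a given geodesic $\gamma$ equals $\gamma_w$ for some $w\in X$. Take $q$ from Lemma \ref{coding}(1) for $\e'=\min\{\e_0,r_-\}$.

Suppose that a word $u$ with $|u|\ge2q$ occurs in $w$ at the positions $i$ and $i+\rho_w(u)$. Put $x=T^{i+q}w$, $s=t_{\rho_w(u)}(x)$ and $l=t_{|u|-2q}(x)$. Then $d(\gamma_x(t),\gamma_x(t+s))<\e'$ for $0\le t\le l$. We have $s>\e_0$, since otherwise this distance would equal $s\ge r_-$. Therefore $R_\gamma(l)\le s\le r_+\rho_w(u)$. By \eqref{gibbs}, $hl\ge\wt u-C_0-2qhr_+$. Thus (S) holds for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $0<\xi\le1$ with $\limsup\frac1l\ln\varphi(l)<h-\xi$. The series in \eqref{sum} converges. So \eqref{sum} holds once $\varphi$ is replaced by $0$ on a long initial interval, and Theorem \ref{exist} applies.

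Suppose that $R_\gamma(l)\ge ae^{hl}$ for all large $l$. Since $R_\gamma\ge\e_0$, we get $\inf_lR_\gamma(l)e^{-hl}>0$. Then $A(\delta)$ is bounded away from $0$, contrary to Theorem \ref{T3}.
\end{proof}

\begin{remark}
In \cite{SW2}, the supremum of the exponential growth rates of recurrence times, measured in the Bowen metrics, is called the aperiodic complexity $\mathcal G$, and $\mathcal G\le h$ is proved. Sufficiently close orbit segments of $\phi^1$ give $\e_0$-close geodesic segments. Hence Theorem \ref{T2}, with $\e_0<1$, shows that $\mathcal G=h$ for every closed negatively curved manifold. In \cite[Theorem 1.3]{SW2} this equality is obtained for constant curvature and $i_M>\ln2$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{gap}.}\label{proofgap}

Each earlier occurrence of the most recent letters of a word forbids one continuation. We consider the times at which $\nu$ continues almost as $\mu$ does. At most of these times the forbidden cylinders have large total mass (Lemma \ref{mass}), and they are very unlikely to overlap much (Lemma \ref{overlap}). Since $\nu$ avoids them, there cannot be too many such times.

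Set
\[
 K=192e^{2B},\qquad \eta=KL^{-2},\qquad \theta=e^{-B}/64,\qquad\theta'=e^{-B}\theta,
\]
\[
 n=\lceil B(3L+B)\rceil,\qquad t_0=\lceil B(b+2L+B)\rceil .
\]
Choose $L_0=L_0(B)$ so that every $L\ge L_0$ satisfies
\begin{equation}\label{large}
 L\ge3B,\qquad \eta e^L\ge n,\qquad \eta e^{2L-2B}\ge32,\qquad e^{L^2+2L+B}\exp(-e^L/2)\le\tfrac14 .
\end{equation}
Then $n\le5BL$. We use the integer intervals
\[
 I=[b+L,b+2L),\qquad J=[L,3L),\qquad J'=[2L,3L),
\]
and we put $W(m,j)=\eta e^{m+j-B}$ for $m\in I$ and $j\in J$. Fix an integer $N$ larger than $t_0$ and all $W(m,j)$. Throughout, $x$ is a point of the support of $\nu$, and expectations refer to $\nu$. The \emph{past at time $t$} is the word $x_0\ldots x_{t-1}$.

Let $t\ge t_0$, $m\in I$ and $j\in J$. Denote by $u_t(m)$ the shortest suffix of $x_0\ldots x_{t-1}$ of weight at least $m$, and by $v_t(j)$ the shortest prefix of $x_tx_{t+1}\ldots$ of weight at least $j$. By regularity these words exist, and
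\[
 m\le\wt{u_t(m)}\le m+B,\qquad j\le\wt{v_t(j)}\le j+B,\qquad |v_t(j)|\le n .
\]
Different values of $v_t(j)$ have disjoint cylinders. No value of $u_t(m)$ is a proper suffix of another, so the $\mu$-measures of these values sum to at most $1$. Hence $u_t(m)$ takes at most $e^{m+B}$ values as $t$ and $x$ vary. Put $\omega_t=u_t(b+2L-1)$. For a possible value $\omega$ of $\omega_t$, let $\omega(m)$ be its shortest suffix of weight at least $m$. Thus $\omega_t(m)=u_t(m)$.

Suppose that $t_0\le s<t$ and $u_s(m)=u_t(m)$. Then \eqref{hyp} and \eqref{large} give
\begin{equation}\label{spacing}
 t-s>n .
\end{equation}
Moreover, the word $u_s(m)v_s(j)$ has weight in $[m+j-B,m+j+3B]\subset[b,b+6L]$. So \eqref{hyp} also gives
\begin{equation}\label{forbidden}
 t-s\le W(m,j)\quad\Longrightarrow\quad T^tx\notin[v_s(j)] .
\end{equation}

Let $\nu_t$ and $\mu_t$ be the conditional distributions of $x_t\ldots x_{t+n-1}$, given the past at time $t$, under $\nu$ and under $\mu$. We evaluate them on unions of cylinders of at most $n$ letters. By \eqref{regular},
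\begin{equation}\label{cond}
 e^{-B}\mu[v]\le\mu_t[v]\le e^B\mu[v]\qquad\text{if $x_{t-1}v$ is admissible,}
\end{equation}
and $\mu_t[v]=0$ otherwise. Call a time $t\in[t_0,N)$ \emph{free} if $|\nu_t(E)-\mu_t(E)|<\theta'$ for all $E$. Let $G=G(x)$ be the set of free times. Whether $t$ is free depends only on the past at time $t$.

Fix $t\in[t_0,N)$ and a possible value $\omega$ of $\omega_t$. We say that $(m,j)\in I\times J$ \emph{fits} a free time $s<t$ if
\[
 u_s(m)=\omega(m)\qquad\text{and}\qquad t-s\le W(m,j).
\]
Let $S$ be the set of free times $s<t$ which some pair fits. For $s\in S$, let $j_s$ be the least $j$ occurring in such a pair. Define
\[
 P(t,\omega)=\sum_{s\in S}e^{-j_s},\qquad U(t,\omega)=\bigcup_{s\in S}[v_s(j_s)] .
\]
These are defined for every $x$, whether or not $\omega_t=\omega$. For fixed $t$ and $\omega$, the past at time $s$ decides whether $s\in S$ and determines $j_s$. All $s\in S$ have $u_s(b+L)=\omega(b+L)$, so by \eqref{spacing} they are more than $n$ apart.

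\begin{lemma}\label{mass}
For every $x$, at most $N/4$ free times $t$ satisfy $P(t,\omega_t)<1$.
\end{lemma}

\begin{proof}
For $t\in G$ take $\omega=\omega_t$ above. We first show that each $s\in S$ satisfies
\begin{equation}\label{multiplicity}
 \sum_{(m,j)\in I\times J'\text{ fits }s}e^{-j}\le3e^{-j_s}.
\end{equation}
If $j_s=L$, the sum is at most $L^2e^{-2L}\le e^{-L}$. If $j_s>L$, let $m_s$ be the largest $m\in I$ with $u_s(m)=\omega(m)$. The pair $(m_s,j_s-1)$ does not fit $s$, so every pair that fits has $m\le m_s$ and $m+j\ge m_s+j_s$. For $j=j_s+i$ this leaves at most $i+1$ values of $m$. As $\sum_{i\ge0}(i+1)e^{-i}<3$, we get \eqref{multiplicity}.

Let $Z_t(m,j)$ be the number of free times $s<t$ which $(m,j)$ fits. Summing \eqref{multiplicity} over $s$ gives
\[
 3P(t,\omega_t)\ge\sum_{(m,j)\in I\times J'}e^{-j}Z_t(m,j).
\]
Fix $(m,j)\in I\times J'$ and put $Y=\eta e^{j-2B}/32\ge1$. Call $t\in G$ \emph{poor} for $(m,j)$ if $Z_t(m,j)<Y$. Cover $[0,N)$ by at most $2N/W(m,j)$ intervals of length $W(m,j)$. Among the free times in one interval with a given value of $u_t(m)$, only the first $\lceil Y\rceil\le2Y$ can be poor. So the number of poor times is at most
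\[
 \frac{2N}{W(m,j)}\cdot e^{m+B}\cdot2Y=\frac N8 .
\]
Consequently, at most $N/4$ free times are poor for more than half of the $L^2$ pairs in $I\times J'$. Every other free time satisfies
\[
 3P(t,\omega_t)\ge\frac{L^2}2\cdot\frac{\eta e^{-2B}}{32}=3 . \qedhere
\]
\end{proof}

\begin{lemma}\label{overlap}
For fixed $t$ and $\omega$,
\[
 \nu\{x: P(t,\omega)\ge1\text{ and }\mu(U(t,\omega))<\theta\}\le\exp(-e^L/2).
\]
\end{lemma}

\begin{proof}
We use the usual exponential moment method. Put $p_s=e^{-j_s}$ for $s\in S$ and $p_s=0$ otherwise. Let $U_s$ be the union of the cylinders $[v_{s'}(j_{s'})]$ with $s'\in S$ and $s'<s$. Put $\chi_s=1$ if $s\in S$, $\mu(U_s)<\theta$, and more than half of the $\mu$-measure of $[v_s(j_s)]$ lies in $U_s$. Put $\chi_s=0$ otherwise. For $t_0\le s\le t$ define
\[
 F_s=\exp\Big(e^L\sum_{s'<s}p_{s'}\big(\chi_{s'}-\tfrac18\big)\Big).
\]

Condition on the past at a time $s<t$. If $s\notin S$, then $F_{s+1}=F_s$. If $s\in S$, the earlier elements of $S$ are smaller than $s-n$, so this past determines $U_s$ and $F_s$. The possible cylinders $[v_s(j_s)]$ which are more than half covered by $U_s$ have total $\mu$-measure at most $2\mu(U_s)$. Since $s$ is free, \eqref{cond} shows that $\chi_s=1$ has conditional probability at most $2e^B\theta+\theta'\le1/16$. With $y=e^Lp_s\le1$, the conditional expectation of $e^{y\chi_s}$ is therefore at most
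\[
 1+(e^y-1)/16\le e^{y/8}.
\]
Hence $\mathbb EF_{s+1}\le\mathbb EF_s$ for all $s$, and so $\mathbb EF_t\le1$.

Now suppose that $P(t,\omega)\ge1$ and $\mu(U(t,\omega))<\theta$. Each $s\in S$ with $\chi_s=0$ adds measure at least $e^{-B}p_s/2$ to $U_s$. Thus $\sum_sp_s(1-\chi_s)\le2e^B\theta=1/32$, and
\[
 \sum_sp_s\big(\chi_s-\tfrac18\big)\ge\tfrac78P(t,\omega)-\tfrac1{32}\ge\tfrac12 .
\]
So $F_t\ge\exp(e^L/2)$, and Markov's inequality gives the lemma.
\end{proof}

\begin{lemma}\label{few}
The expected number of free times is at most $N/2$.
\end{lemma}

\begin{proof}
Let $t$ be free and let $U=U(t,\omega_t)$. By \eqref{spacing}, the past at time $t$ determines $U$. By \eqref{forbidden}, $\nu_t(U)=0$. Each word $v_s(j_s)$, $s\in S$, may follow the letter $x_{s-1}=x_{t-1}$, and $U$ is a disjoint union of some of the cylinders of these words. So \eqref{cond} gives $e^{-B}\mu(U)\le\mu_t(U)<\theta'$, that is, $\mu(U)<\theta$.

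Sum Lemma \ref{overlap} over the at most $e^{b+2L+B}$ values of $\omega$. By $b\le L^2$ and \eqref{large}, we obtain for each $t$ that
\[
 \nu\{x:t\in G\text{ and }P(t,\omega_t)\ge1\}\le\tfrac14 .
\]
Together with Lemma \ref{mass}, this gives $\mathbb E|G|\le N/4+N/4$.
\end{proof}

By the chain rule, $H_{t+n}(\nu)-H_t(\nu)$ is the expected relative entropy of $\nu_t$ with respect to $\mu_t$. By Pinsker's inequality, this relative entropy is at least $2\theta'^2$ when $t\in[t_0,N)$ is not free. As $H_t(\nu)$ is non-negative and non-decreasing in $t$, Lemma \ref{few} yields
\[
 nH_{N+n}(\nu)\ \ge\ \sum_{t=t_0}^{N-1}\big(H_{t+n}(\nu)-H_t(\nu)\big)\ \ge\ 2\theta'^2\,(N/2-t_0).
\]
Letting $N\to\infty$, we obtain Theorem \ref{gap} with $c=\theta'^2/(5B)$. \qed

\subsection{Proof of Theorem \ref{exist}.}\label{proofexist}

We discard bad geodesics step by step and compare each loss with what was left at an earlier step. This is the scheme of \cite[Section 5]{SW}; with measures in place of cardinalities it is close to the method of Peres and Schlag \cite{PS}. The construction in \cite{SW} packs disjoint cubes into shadows on horospheres, and needs a time step between $\ln 2$ and $i_M$. We use partitions of $X$ instead, so that no measure is lost in subdividing. Constants below depend only on $M$, $\e_0$ and the fixed coding.

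The following estimate lets us treat short and long shifts together. Let the curvature be at most $-\alpha^2$, where $\alpha>0$.

\begin{lemma}\label{diverge}
Let $\beta_1,\beta_2$ be geodesics in $\tilde M$ and let $f(\tau)=d(\beta_1(\tau),\beta_2(\tau))$. If $\tau>0$ and $f(\tau)>f(0)$, then $f'(\tau)\ge2-4e^{-\alpha(f(\tau)-f(0))}$.
\end{lemma}

\begin{proof}
Let $\vartheta_1$ be the angle at $\beta_1(\tau)$ between $\beta_1(0)$ and $\beta_2(\tau)$, and define $\vartheta_2$ symmetrically. The first variation formula gives $f'(\tau)=\cos\vartheta_1+\cos\vartheta_2$. Put $2g=\tau+f(\tau)-d(\beta_1(0),\beta_2(\tau))$, so that $2g\ge f(\tau)-f(0)$. Comparison with curvature $-\alpha^2$ and the half-angle formula give
\[
 \sin^2\frac{\vartheta_1}2\le\frac{\sinh(\alpha(\tau-g))\,\sinh(\alpha(f(\tau)-g))}{\sinh(\alpha\tau)\,\sinh(\alpha f(\tau))}\le e^{-2\alpha g}\le e^{-\alpha(f(\tau)-f(0))}.
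\]
The same final bound holds for $\vartheta_2$.
\end{proof}

For $m\in\N_0$, let $\mathcal Q_m$ consist of the cylinders $[u]$ such that $\wt u\ge hm$ while no proper prefix of $u$ has this property. Thus $\mathcal Q_0=\{X\}$. These are finite partitions of $X$ into compact sets, each refining the previous one, and
\begin{equation}\label{cell}
 \mu(Q)\ge e^{-hm-B}\qquad\text{for } Q\in\mathcal Q_m .
\end{equation}
By \eqref{gibbs} and Lemma \ref{coding}(2), we may enlarge $D$ so that the following holds. If $x$ and $y$ lie in the same member of $\mathcal Q_m$, then each lift of $\gamma_x$ is within $D$ of some lift of $\gamma_y$ during $[0,m+1]$.

A \emph{return} of a geodesic $\gamma$ is a triple $(t,s,l)$ with $s>\e_0$, $l\ge0$ and
\[
 d(\gamma(\tau-s),\gamma(\tau))<\e_0\qquad\text{for all } t-l\le\tau\le t .
\]
It is \emph{premature} if $s<\varphi(l)$. We have to find a geodesic without premature returns. A return \emph{belongs to step} $m\in\N$ if $t-l-s\ge0$ and $m-1<t\le m$. Put $\kappa=\min\{\e_0,i_M-\e_0\}$. The \emph{type} of a return is the pair of integers $(i,j)$ with $i\kappa<s\le(i+1)\kappa$ and $j=\lfloor l\rfloor$. At step $m$ we have $i\ge1$ and $0\le j<m$.

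\begin{claim}\label{claim}
There is a constant $C$ with the following property. Let $i\ge1$, $0\le j<m$, $p=m-1-j$ and $Q\in\mathcal Q_p$. Let $E$ be the set of $x\in Q$ for which $\gamma_x$ has a return of type $(i,j)$ belonging to step $m$. Then the members of $\mathcal Q_m$ which meet $E$ have total measure at most $Ce^{-h(j+1)}\mu(Q)$.
\end{claim}

\begin{proof}
Fix a lift $\beta$ of the geodesic of one point of $Q$. For each $x\in E$ choose a return $(t,s,l)$ as in the claim, and a lift $\beta_x$ of $\gamma_x$ which is within $D$ of $\beta$ during $[0,p+1]$. There is $\psi_x\in\Gamma$ with
\begin{equation}\label{psi}
 d(\psi_x\beta_x(\tau-s),\beta_x(\tau))<\e_0\qquad\text{for all } t-l\le\tau\le t .
\end{equation}
Since $s>\e_0$, the isometry $\psi_x$ is not the identity. It moves a point by less than $s+\e_0$, and hence $s>2i_M-\e_0>i_M$.

We have $|t-l-p|\le1$, and both $t-l$ and $t-l-s$ lie in $[0,p+1]$. Taking $\tau=t-l$ in \eqref{psi} gives
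\[
 d(\psi_x\beta(p-i\kappa),\beta(p))\le2D+2+\kappa+\e_0 .
\]
As $\Gamma$ is discrete and cocompact, the number of possible $\psi_x$ is bounded by a constant.

Let $x,y\in E$ satisfy $\psi_x=\psi_y$, and put $f(\tau)=d(\beta_x(\tau),\beta_y(\tau))$. This function is convex and $2$-Lipschitz, and $f\le2D$ on $[0,p+1]$. By Lemma \ref{diverge} and $\e_0<i_M$, there is a constant $D_1>2D$ such that $f'(\tau)>1+\e_0/i_M$ whenever $\tau\ge0$ and $f(\tau)\ge D_1$. We show that
\begin{equation}\label{close}
 f(m-1)<D_1+2i_M .
\end{equation}
This is clear if $j=0$. If $j\ge1$, the time $\tau_1=m-1\geq p+1$ lies in the interval $[t-l,t]$ of both returns. Their shifts differ by at most $\kappa$. With $s$ the shift of $x$, we get from \eqref{psi} that
\begin{equation}\label{slow}
 f(\tau_1)\le f(\tau_1-s)+2\e_0+\kappa\le f(\tau_1-s)+i_M+\e_0 .
\end{equation}
Here $0\le\tau_1-s<\tau_1-i_M$. If \eqref{close} fails, then $f\ge D_1$ on $[\tau_1-i_M,\tau_1]$, and so $f(\tau_1)>f(\tau_1-i_M)+i_M+\e_0$. By convexity,
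\[
 f(\tau_1-s)\le\max\{f(0),f(\tau_1-i_M)\}=f(\tau_1-i_M).
\]
This contradicts \eqref{slow} and proves \eqref{close}.

Now fix $x\in E$ and consider the members of $\mathcal Q_m$ which contain some $y\in E$ with $\psi_y=\psi_x$. By \eqref{close}, the geodesic of any point in these members has a lift within $D+D_1+2i_M+2$ of $\beta_x$ at the times $0$ and $m$. By Lemma \ref{coding}(3), their total measure is $O(e^{-hm})$. Summing over the possible $\psi_x$ and using \eqref{cell} gives the claim.
\end{proof}

Let $X_0=X$. Obtain $X_m$ from $X_{m-1}$ by removing every member of $\mathcal Q_m$ which contains a point $x$ such that $\gamma_x$ has a premature return belonging to step $m$. Then $X_m$ is a union of members of $\mathcal Q_m$. Put $c_0=\kappa/(2C)$, with $C$ from Claim \ref{claim}.

\begin{lemma}\label{growth}
If \eqref{sum} holds with $0<\xi\le1$, then $\mu(X_m)\ge e^{-\xi}\mu(X_{m-1})$ for all $m\in\N$.
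\end{lemma}

\begin{proof}
A premature return of type $(i,j)$ has $i\kappa<\varphi(j+1)$. So for each $j$ at most $\varphi(j+1)/\kappa$ values of $i$ occur. If $x\in X_{m-1}$, the member of $\mathcal Q_{m-1-j}$ containing $x$ lies in $X_{m-1-j}$. Summing Claim \ref{claim} over these members and over the types gives
\[
 \mu(X_{m-1})-\mu(X_m)\le\frac C\kappa\sum_{j=0}^{m-1}\varphi(j+1)e^{-h(j+1)}\mu(X_{m-1-j}).
\]
By induction on $m$, we have $\mu(X_{m-1-j})\le e^{\xi j}\mu(X_{m-1})$; this is trivial when $m=1$. By \eqref{sum}, the right side is then at most $\frac\xi2\mu(X_{m-1})$. Finally, $1-\xi/2\ge e^{-\xi}$.
\end{proof}

By Lemma \ref{growth}, the nested compact sets $X_m$ are non-empty, so they have a common point $x$. The geodesic $\gamma_x$ has no premature return with $t-l-s\ge0$. Let $\gamma$ be a locally uniform limit of translates $\gamma_x(\,\cdot+N)$ along a sequence $N\to\infty$. A return is defined by strict inequalities on a compact interval. So a premature return $(t,s,l)$ of $\gamma$ would give premature returns $(t+N,s,l)$ of $\gamma_x$ for arbitrarily large $N$, which is impossible. Hence $R_\gamma(l)\ge\varphi(l)$ for all $l\ge0$, and Theorem \ref{exist} is proved. \qed

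\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{An application of Lov\'asz local lemma: there exists an infinite 01-sequence containing no near identical intervals}, Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37 (1984), 103--107.

\bibitem{Bowen} R. Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. 95 (1973), 429--460.

\bibitem{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem{Kai} V. Kaimanovich, \emph{Invariant measures of the geodesic flow and measures at infinity on negatively curved manifolds}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 361--393.

\bibitem{Lind} D. Lind, \emph{Perturbations of shifts of finite type}, SIAM J. Discrete Math. 2 (1989), 350--365.

\bibitem{Mourad} D. Mourad, \emph{Computing non-repetitive sequences with a computable lefthanded local lemma}, arXiv:2406.10564.

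\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem{Pavlov} R. Pavlov, \emph{On subshifts with slow forbidden word growth}, arXiv:1912.06315.

\bibitem{Pegden} W. Pegden, \emph{Highly nonrepetitive sequences: winning strategies from the local lemma}, arXiv:1010.5772.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.

\bibitem{Ratner} M. Ratner, \emph{Markov partitions for Anosov flows on $n$-dimensional manifolds}, Israel J. Math. 15 (1973), 92--114.

\bibitem{Rosenfeld} M. Rosenfeld, \emph{Finding lower bounds on the growth and entropy of subshifts over countable groups}, arXiv:2204.00394.

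\bibitem{SW} V. Schroeder and S. Weil, \emph{Aperiodic sequences and aperiodic geodesics}, Ergodic Theory Dynam. Systems 34 (2014), 1699--1723; arXiv:1206.0551.

\bibitem{SW2} V. Schroeder and S. Weil, \emph{The aperiodic complexities and connections to dimensions and Diophantine approximation}, arXiv:1506.00955.

\end{thebibliography}

\end{document}
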